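\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}
\tikzset{anchorbase/.style={semithick,baseline={([yshift=-0.5ex]current bounding box.center)}}}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the nil-Brauer basis theorem}
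\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the basis theorem of Brundan, Wang and Webster for the nil-Brauer category. The category acts by explicit matrices on paths in a hypercube. The dots act diagonally, which reduces the defining relations to one partial fraction expansion and a few matrix entries. Linear independence then follows by evaluating on one path for each matching.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix an integral domain $\kk$ containing $\frac12$ and a parameter $t\in\{0,1\}$. Categories and functors are $\kk$-linear. The purpose of this article is to give an elementary proof of the basis theorem for the {\em nil-Brauer category} $\NB_t$, which is due to Brundan, Wang and Webster \cite[Th.~5.1]{BWW24}. The theorem says that every morphism space of $\NB_t$ is free over the algebra $\Gamma$ generated by Schur's $Q$-functions, with a basis of dotted reduced diagrams. It underlies the proof in \cite{BWW23} that $\NB_t$ categorifies the split iquantum group of rank one.

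The hard part is linear independence, and we know of two earlier proofs. The one in \cite{BWW24} maps $\NB_t$ to a localization of the 2-category $\mathfrak{U}(\mathfrak{sl}_2)$. Constructing that functor occupies most of the paper, the braid relation being the hardest step. One then passes to a completion and invokes the basis theorem for $\mathfrak{U}(\mathfrak{sl}_2)$ from \cite{Lau10,KL10}. The second proof, by Barbier and Schelstraete \cite[Prop.~5.24]{BS26}, develops a diamond lemma for monoidal categories, reduces the theorem to the confluence of a list of critical branchings, and checks that list.

Our proof uses monoidal functors
\[
\Phi_l:\NB_t\longrightarrow\cP_l\qquad(l\equiv t \bmod 2),
\]
where the morphisms of $\cP_l$ are matrices indexed by paths in the $l$-dimensional hypercube. Two observations keep it short. First, the difference between the two sides of each difficult relation intertwines the dots, as a formal consequence of the easier relations. Since the dots are diagonal, almost all of its matrix entries vanish automatically. For the braid relation just two kinds of entry remain, and both are immediate. Second, a matching determines a path that uses a different direction of the hypercube for each arc, and this path separates the matching from all others with at most as many crossings. Beyond the usual string calculus, the only outside result needed is the fundamental theorem on symmetric polynomials.

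The hypercube has already appeared in this subject. Bodish, Brundan and Elias \cite{BBE24} constructed a functor from $\NB_t$ to singular Soergel bimodules of type D, using the diagrammatic calculus for those bimodules. Brundan, Song and Wang \cite[Ths.~3.14 and 3.18]{BSW26} gave algebraic formulae for that functor and identified the generic base change of its target with the path category of the hypercube, in the course of determining the cyclotomic quotients of $\NB_t$. These are the closest works to ours. We expect that $\Phi_l$ is their functor after base change, up to normalization, and we do not claim that the existence of such an action is new. Our contribution is its short direct construction and its use to prove the basis theorem. The category $\cP_l$ is of the kind underlying Jones' graph planar algebras \cite{Jon00}. Diagonalizing the dots and reading the weights of cups and caps from the residues of a rational function is the method of seminormal forms, as used for Brauer and Nazarov--Wenzl algebras in \cite{Naz96,AMR06}.

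The sections have the following contents.
\begin{itemize}
\item Section~\ref{sec2} recalls the definition of $\NB_t$ and proves the two facts about bubbles that are needed.
\item Section~\ref{sec3} defines $\cP_l$ and records the partial fraction expansion.
\item Section~\ref{sec4} constructs $\Phi_l$; see Theorem~\ref{functor}.
\item Section~\ref{sec5} proves the basis theorem, Theorem~\ref{basis}, including the spanning statement.
\end{itemize}

The calculations in Section~\ref{sec2} are adapted from \cite[Sec.~2]{BWW24}. The bending of strings and the filtration by number of crossings in Section~\ref{sec5} also follow that paper. None of its results is assumed.

\section{The nil-Brauer category and its bubbles}\label{sec2}

We write $fg$ for the composite drawn with $f$ above $g$, and $f\star g$ for the tensor product drawn with $f$ on the left. For a morphism $f$ between tensor powers of an object $B$, the symbol $f_i$ means $f$ with $i-1$ vertical strings added on its left, and as many on its right as the context requires.

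\begin{definition}[{\cite[Def.~2.1]{BWW24}}]
The strict monoidal category $\NB_t$ is generated by an object $B$ and morphisms
\begin{align*}
x&=\;\begin{tikzpicture}[anchorbase]\draw (0,-.25)--(0,.25);\fill (0,0) circle (2pt);\end{tikzpicture}\;:B\to B,&
\tau&=\begin{tikzpicture}[anchorbase]\draw (-.2,-.25)--(.2,.25);\draw (.2,-.25)--(-.2,.25);\end{tikzpicture}:B^{\star2}\to B^{\star2},&
\ca&:B^{\star2}\to\one,&
\cu&:\one\to B^{\star2}.
\end{align*}
With $\eps:=\cu\ca$, the defining relations are
\begin{align}
\tau^2&=0,& \tau_1\tau_2\tau_1&=\tau_2\tau_1\tau_2,\label{r1}\\
\ca\cu&=t1_\one,& \ca_1\cu_2&=1_B=\ca_2\cu_1,\label{r2}\\
\ca\tau&=0,& \ca_2\tau_1&=\ca_1\tau_2,\label{r3}\\
x_1\tau-\tau x_2&=1-\eps,& \ca x_1&=-\ca x_2.\label{r4}
\end{align}
\end{definition}

The right-hand relations in \eqref{r1}, \eqref{r2} and \eqref{r3} are the {\em braid}, {\em zigzag} and {\em pitchfork} relations. By the zigzag relations, {\em bending} the top left endpoint down gives a bijection
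\begin{equation}\label{bend}
\Hom(B^{\star n},B^{\star(m+1)})\xrightarrow{\ \sim\ }\Hom(B^{\star(n+1)},B^{\star m}),\qquad f\mapsto\ca_1(1_B\star f).
\end{equation}

\begin{lemma}\label{mirror}
In any strict monoidal category, the relations \eqref{r2}--\eqref{r4} imply
\begin{align}
\tau\cu&=0,& \tau_1\cu_2&=\tau_2\cu_1,\label{r5}\\
\tau x_1-x_2\tau&=1-\eps,& x_1\cu&=-x_2\cu.\label{r6}
\end{align}
\end{lemma}

\begin{proof}
Bending sends $x_1\cu$ to $-x$ and $x_2\cu$ to $x$. It sends $\tau_1\cu_2$ to $\ca_1\tau_2\cu_3=\ca_2\tau_1\cu_3=\tau$, and $\tau_2\cu_1$ to $\ca_1\tau_3\cu_2=\tau$. This proves the two relations on the right. Next, bending sends $\tau\cu$ to $\ca_1\tau_2\cu_2=\ca_2\tau_1\cu_2=\ca_2\tau_2\cu_1=0$. Finally, the quarter turn $f\mapsto\ca_1f_2\cu_3$ sends $x_1\tau,\ \tau x_2,\ 1,\ \eps$ to $-\tau x_1,\ -x_2\tau,\ \eps,\ 1$. So it takes the first relation of \eqref{r4} to the first relation of \eqref{r6}.
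\end{proof}

We call the second relation of \eqref{r5} a pitchfork relation too. Define the {\em bubbles} $b_r:=\ca x_2^r\cu$ for $r\ge0$, which lie in the commutative algebra $\End_{\NB_t}(\one)$, and put
\[
\OO(u):=(-1)^t\Big(1-2\sum_{r\ge0}b_ru^{-r}\Big).
\]
The constant term of this series is $1$, since $b_0=t$.

\begin{lemma}\label{bubbles}
The following hold in $\NB_t$.
\begin{enumerate}
\item $\OO(u)\OO(-u)=1$.
\item Each $b_r\star1_B$ lies in the subalgebra $A$ of $\End_{\NB_t}(B)$ generated by $x$ and the elements $1_B\star b_s$ $(s\geq 0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums in this proof are over $i,j\ge0$ with $i+j=n-1$. Iterating \eqref{r4} gives
\begin{equation}\label{power}
x_1^n\tau-\tau x_2^n=\sum x_1^i(1-\eps)x_2^j.
\end{equation}
Composing with $\ca$ above and $\cu$ below gives $0=\sum(-1)^i(b_{n-1}-b_ib_j)$. Thus $\sum(-1)^ib_ib_j$ is $b_{n-1}$ for odd $n$ and $0$ for even $n$, which is (1).

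For (2), consider the dotted curls $R_n:=\ca_2\tau_1x_2^n\cu_2$ and $L_n:=\ca_1x_2^n\tau_2\cu_1$ in $\End_{\NB_t}(B)$. By \eqref{r3} and \eqref{r5}, we have $R_0=L_0=0$ and $\ca_2\tau_1x_1^n\tau_1\cu_2=\ca_1x_1^n\tau_2^2\cu_1=0$. Hence, applying the three operations $f\mapsto\ca_2f_1\cu_2$, $f\mapsto\ca_2\tau_1f_1\cu_2$ and $f\mapsto\ca_1f_2\cu_1$ to \eqref{power} gives
\begin{align*}
R_n&=\sum(-1)^j\big(x^{n-1}-x^i\star b_j\big),\\
\sum L_ix^j&=(-1)^{n-1}\sum R_jx^i,\\
L_n&=\sum\big(b_i\star x^j-(-1)^ix^{n-1}\big).
\end{align*}
The first identity shows that all $R_n$ lie in $A$. By induction, the second then shows that all $L_n$ do, and the third that all $b_r\star1_B$ do.
\end{proof}

Let $\Lambda=\kk[e_1,e_2,\dots]$ be the algebra of symmetric functions in variables $a_1,a_2,\dots$, where $e_r$ is the $r$th elementary symmetric function. As in \cite[Ch.~III, Sec.~8]{Mac}, let $\Gamma\subset\Lambda$ be the subalgebra generated by the coefficients of
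\[
q(u)=\sum_{r\ge0}q_ru^{-r}:=\prod_i\frac{u+a_i}{u-a_i}.
\]
The relations $q_0=1$ and $q(u)q(-u)=1$ express $q_2,q_4,\dots$ in terms of $q_1,q_3,\dots$. The latter are algebraically independent, because $q_r\in2e_r+\kk[e_1,\dots,e_{r-1}]$ for odd $r$. So these relations give a presentation of $\Gamma$, and Lemma~\ref{bubbles}(1) has the following consequence.

\begin{corollary}\label{gamma}
The assignment $q(u)\mapsto\OO(u)$ defines an algebra homomorphism $\gamma_t:\Gamma\to\End_{\NB_t}(\one)$. Its image contains every $b_r$.
\end{corollary}

\section{Paths and weights on the hypercube}\label{sec3}

Fix $l\ge1$ with $l\equiv t\pmod2$, and let $\KK$ be the field of fractions of $\kk[a_1,\dots,a_l]$. A {\em vertex} is a set $S=\{\pm a_1,\dots,\pm a_l\}\subset\KK$, with one sign chosen for each index. For $y\in S$, let $S^y$ be the vertex obtained on replacing $y$ by $-y$.

A {\em path} of length $n\geq 0$ is a tuple $(S;y_1,\dots,y_n)$ such that $y_i\in S_{i-1}$ for each $i$, where $S_0:=S$ and $S_i:=S_{i-1}^{y_i}$. Its {\em source} is $S_0$, its {\em target} is $S_n$, and the $y_i$ are its {\em labels}. We will use three evident properties.
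\begin{itemize}
\item[(P1)] Consecutive labels are different.
\item[(P2)] The sum of the labels depends only on the source and target. Indeed, it is $\frac12\big(\sum_{z\in S_0}z-\sum_{z\in S_n}z\big)$.
\item[(P3)] If $(S;y,z)$ is a path with $z\ne-y$, then $y$ and $z$ are distinct elements of $S$, and $(S;z,y)$ is a path with the same target.
\end{itemize}

\begin{definition}
Let $V_n$ be the $\KK$-vector space with basis the paths of length $n$. The strict monoidal category $\cP_l$ has objects $V_n$ $(n\ge0)$. A morphism $V_n\to V_m$ is a $\KK$-linear map that sends each path to a linear combination of paths with the same source and target. The tensor product is given by $V_n\star V_{n'}:=V_{n+n'}$ and $(f\star g)(\pi\pi'):=f(\pi)g(\pi')$, where juxtaposition is concatenation of paths, extended bilinearly.
\end{definition}

For $y\in S$, define non-zero elements of $\KK$ by
\[
\alpha_S(y):=\prod_{z\in S\setminus\{y\}}(z+y),\qquad
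\beta_S(y):=\prod_{z\in S\setminus\{y\}}\frac1{z-y},\qquad
w_S(y):=\alpha_S(y)\beta_S(y).
\]
Comparing factors shows, for $y\in S$ and $z\in S\setminus\{y\}$, that
\begin{equation}\label{factors}
\alpha_{S^y}(-y)\beta_S(y)=1=\alpha_S(y)\beta_{S^y}(-y),\qquad\qquad
\frac{\beta_{S^z}(y)}{y-z}=\frac{\beta_S(y)}{y+z}.
\end{equation}

\begin{lemma}
For every vertex $S$, we have
\begin{equation}\label{pf}
\prod_{z\in S}\frac{z-u}{z+u}=1-2u\sum_{z\in S}\frac{w_S(z)}{u+z}
\end{equation}
in $\KK(u)$. Consequently,
\begin{equation}\label{sums}
\sum_{z\in S}w_S(z)=t,\qquad\qquad
\sum_{z\in S}\frac{w_S(z)}{y+z}=\frac1{2y}\quad(y\in S).
\end{equation}
\end{lemma}

\begin{proof}
Divide the left-hand side of \eqref{pf} by $u$. The result vanishes at infinity and has only simple poles, with residue $1$ at $u=0$ and residue $-2w_S(z)$ at $u=-z$. This proves \eqref{pf}. For \eqref{sums}, evaluate at $u=\infty$, using $(-1)^l=1-2t$, and at $u=y$.
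\end{proof}

\section{Monoidal functor from \texorpdfstring{$\NB_t$}{NB} to the path category}\label{sec4}

We use the same symbols for the generators of $\NB_t$ and for the operators by which they act.

\begin{theorem}\label{functor}
The following formulae define a strict monoidal functor $\Phi_l:\NB_t\to\cP_l$ with $\Phi_l(B)=V_1$:
\begin{align}
x(S;y)&=y\,(S;y),\notag\\
\cu(S)&=\sum_{z\in S}\alpha_S(z)\,(S;z,-z),\notag\\
\ca(S;y,z)&=\delta_{z,-y}\,\beta_S(y)\,(S),\notag\\
\tau(S;y,z)&=\frac{(S;y,z)+(S;z,y)}{y-z}\qquad\text{if }z\ne-y,\label{t1}\\
\tau(S;y,-y)&=\frac{(S;y,-y)}{2y}-\sum_{z\in S}\frac{\beta_S(y)\alpha_S(z)}{y+z}\,(S;z,-z).\label{t2}
\end{align}
Moreover, for $S_-:=\{-a_1,\dots,-a_l\}$ and $p\in\Gamma$, we have
\begin{equation}\label{scalar}
\Phi_l(\gamma_t(p))(S_-)=p(a_1,\dots,a_l)\,(S_-).
\end{equation}
\end{theorem}

\begin{proof}
The denominators are non-zero, and sources and targets are preserved, so the formulae define morphisms in $\cP_l$. The operator $x_i$ multiplies a path by its $i$th label. We check the relations, leaving \eqref{r1} until last.

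\smallskip\noindent
{\em The relations \eqref{r2}.}
The operator $\ca\cu$ multiplies $(S)$ by $\sum_zw_S(z)=t$. The operators $\ca_1\cu_2$ and $\ca_2\cu_1$ multiply $(S;y)$ by $\alpha_{S^y}(-y)\beta_S(y)$ and $\alpha_S(y)\beta_{S^y}(-y)$. Both scalars are $1$ by \eqref{factors}.

\smallskip\noindent
{\em The relations \eqref{r4}.}
Clearly $\ca x_1=-\ca x_2$. Applying $x_1-z$ to \eqref{t1} gives $(S;y,z)$, a path killed by $\eps$. Applying $x_1+y$ to \eqref{t2} gives $(1-\eps)(S;y,-y)$. Hence $x_1\tau-\tau x_2=1-\eps$. Since $x_1+x_2$ commutes with $\tau$ by (P2), we also get $\tau x_1-x_2\tau=1-\eps$.

\smallskip\noindent
{\em The relation $\ca\tau=0$.}
The cap kills both terms of \eqref{t1}. It sends \eqref{t2} to $\beta_S(y)\big(\frac1{2y}-\sum_z\frac{w_S(z)}{y+z}\big)(S)$, which is zero by \eqref{sums}.

\smallskip\noindent
{\em The pitchfork relation.}
The relations checked so far give
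\[
x\,\ca_2\tau_1=\ca_2\tau_1x_2+\ca_2-\ca_1,\qquad\qquad
x\,\ca_1\tau_2=\ca_1\tau_2x_2+\ca_2-\ca_1.
\]
So $C:=\ca_2\tau_1-\ca_1\tau_2$ satisfies $xC=Cx_2$. By (P2), it follows that $C$ kills $(S;y_1,y_2,y_3)$ unless $y_1+y_2+y_3=y_2$. This leaves the paths $(S;y,z,-y)$, in which $z\ne\pm y$ by (P1). For these, \eqref{t1} and \eqref{factors} give
\[
C(S;y,z,-y)=\Big(\frac{\beta_{S^z}(y)}{y-z}-\frac{\beta_S(y)}{z+y}\Big)(S;z)=0.
\]
We have now verified \eqref{r2}--\eqref{r4}. By Lemma~\ref{mirror}, our operators also satisfy \eqref{r5} and \eqref{r6}.

\smallskip\noindent
{\em The relation $\tau^2=0$.}
If $z\ne-y$, then $\tau$ kills $(S;y,z)+(S;z,y)$, so $\tau^2(S;y,z)=0$. For the other paths, note that $\eps\tau=\tau\eps=0$ implies
\[
x_1\tau^2=\tau x_2\tau+\tau=\tau^2x_1.
\]
Hence $\tau^2(S;y,-y)$ is a multiple of $(S;y,-y)$. The multiple is zero, because $\ca\tau^2=0$ whereas $\ca(S;y,-y)\ne0$.

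\smallskip\noindent
{\em The braid relation.}
Put $D:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$. Moving a dot through the crossings by \eqref{r4}, and using $\tau^2=0$, we find
\[
x_1D-Dx_3=(\tau_2\eps_1\tau_2-\tau_1\eps_2\tau_1)+\tau_2\tau_1\eps_2-\eps_1\tau_2\tau_1.
\]
The bracket vanishes by the two pitchfork relations. The other two terms vanish because $\tau_2\tau_1\cu_2=\tau_2^2\cu_1=0$ and $\ca_1\tau_2\tau_1=\ca_2\tau_1^2=0$. Thus $x_1D=Dx_3$. The same calculation upside down, with \eqref{r6} in place of \eqref{r4}, gives $Dx_1=x_3D$.

Let $\pi=(S;y_1,y_2,y_3)$ be a path. These two identities and (P2) show that $D\pi$ is a multiple of $\pi':=(S;y_3,y_2,y_1)$, and is zero if $\pi'$ is not a path. Suppose that $\pi'$ is a path. There are two cases.
\begin{itemize}
\item If $y_1\ne y_3$, then $y_2\in S^{y_1}\cap S^{y_3}=S\setminus\{y_1,y_3\}$. So the labels are three distinct elements of $S$, and only \eqref{t1} is used in computing $D\pi$. To reach $\pi'$, all three crossings must exchange their labels. Hence $\pi'$ has the same coefficient $\prod_{i<j}(y_i-y_j)^{-1}$ in $\tau_1\tau_2\tau_1\pi$ and in $\tau_2\tau_1\tau_2\pi$, and $D\pi=0$.
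\item If $y_1=y_3=y$, then $y_2=-y$, as $y\notin S^y$. So $\ca_1\pi'\ne0$. But $\ca_1D=0$, since $\ca_1\tau_1=0$ and $\ca_1\tau_2\tau_1=0$. Again $D\pi=0$.
\end{itemize}

\smallskip
This shows that $\Phi_l$ exists. Finally, $b_r$ multiplies $(S)$ by $\sum_zw_S(z)(-z)^r$. By \eqref{pf} and $l\equiv t\pmod 2$, the series $\OO(u)$ therefore multiplies $(S)$ by $\prod_{z\in S}\frac{u-z}{u+z}$. Taking $S=S_-$ gives \eqref{scalar}.
\end{proof}

\section{The basis theorem}\label{sec5}

An {\em $m\times n$ diagram} is a string diagram built from the four generators, with $m$ endpoints at the top and $n$ at the bottom. Its strings determine a {\em matching} of the $m+n$ endpoints. Call a diagram {\em reduced} if it has no closed strings, no string crosses itself, and no two strings cross more than once. (The definition in \cite{BWW24} also restricts the critical points of the strings. Dropping that condition only allows more choices below.)

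For each matching, choose an undotted reduced diagram, and mark a point on each of its strings away from the crossings. Let $\RD(m,n)$ be the family of morphisms obtained from these diagrams by placing any number of dots at each marked point. It is empty when $m+n$ is odd.

\begin{theorem}[{\cite[Th.~5.1]{BWW24}}]\label{basis}
For all $m,n\ge0$, the family $\RD(m,n)$ is a basis of $\Hom_{\NB_t}(B^{\star n},B^{\star m})$ as a $\Gamma$-module, where the action is $f\cdot p:=f\star\gamma_t(p)$.
\end{theorem}

The bijection \eqref{bend} is $\Gamma$-linear, and $m$ applications of it take $\RD(m,n)$ to a valid choice of $\RD(0,m+n)$. So we may assume that $m=0$. There are no diagrams for odd $n$, so let $n=2r$.

A matching $M$ now consists of $r$ {\em arcs} $(i,j)$ with $i<j$. Let $c(M)$ be the number of pairs of arcs whose endpoints alternate. Two non-closed strings cross an odd number of times precisely when their endpoints alternate. Hence a diagram with matching $M$ has at least $c(M)$ crossings, and it is reduced if and only if it has exactly $c(M)$ crossings and no closed strings.

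For undotted diagrams, write $d\approx d'$ if they are related by a sequence of {\em moves}. A move is an application of the braid relation or of planar isotopy, that is, of the interchange law, a zigzag relation or a pitchfork relation. Moves preserve the matching, the number of crossings and the number of closed strings, so they take reduced diagrams to reduced diagrams. Call $d$ {\em degenerate} if it can be moved to a diagram containing $\tau^2$, $\ca\tau$, $\tau\cu$ or $\ca\cu$. A reduced diagram is not degenerate.

For $i<j$, the {\em long cap}
\[
\ca_{i,j}:=\ca_{j-1}\tau_{j-2}\cdots\tau_i\ \approx\ \ca_i\tau_{i+1}\cdots\tau_{j-1}
\]
joins the $i$th and $j$th endpoints, crossing each string between them once. A {\em stack} is a $0\times n$ diagram that is a composite of long caps. It is determined by its matching and the order of the heights of its arcs. Let $d_M$ be the stack with matching $M$ in which the heights increase with the right endpoints.

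\begin{lemma}\label{straighten}
An undotted $0\times n$ diagram $d$ with matching $M$ is either degenerate or satisfies $d\approx d_M$.
\end{lemma}

\begin{proof}
We first show that $d$ is degenerate or can be moved to a stack. Building $d$ from the top down, it suffices to treat $d=sg$, where $s$ is a stack and $g$ is $\ca_k$, $\tau_k$ or $\cu_k$. If $g=\ca_k$, then $d$ is already a stack. Otherwise write $s=s'\ca_{i,j}$, and use induction on the number of arcs of $s$. The table shows what $\ca_{i,j}\,g$ can be moved to; primes indicate renumbered positions.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&g=\tau_k&g=\cu_k\\\hline
k+1<i\text{ or }k>j&\tau_{k'}\ca_{i,j}&\cu_{k'}\ca_{i',j'}\\
k+1=i\text{ or }k=j&\ca_{i-1,j}\text{ or }\ca_{i,j+1}&\text{a product of crossings}\\
i<k\text{ and }k+1<j&\tau_{k-1}\ca_{i,j}&\text{contains }\tau^2\\
\text{just one of }k=i,\ k+1=j&\text{contains }\tau^2&\text{contains }\tau\cu\\
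k=i\text{ and }k+1=j&\text{contains }\ca\tau&\text{contains }\ca\cu
\end{array}
\]
The third row uses the braid relation and $\tau_k\tau_{k-1}\cu_k\approx\tau_k^2\cu_{k-1}$. The other rows are read off from the two expressions for $\ca_{i,j}$, using a zigzag relation in the second row. Five of the entries make $d$ degenerate. In the other five, $s'$ is followed by some crossings or by one cup, and then by at most one long cap. By induction, $s'$ absorbs the cup, or the crossings one at a time, to give a stack or a degenerate diagram.

It remains to sort a stack. Unless it equals $d_M$, it has two arcs $(i,j)$ and $(i',j')$ of consecutive heights such that $j<j'$ and $(i,j)$ is the higher. If $j<i'$, their heights can be exchanged by an isotopy. The other two possibilities are pictured here, each with one intervening string:
\[
\begin{tikzpicture}[anchorbase]
\draw[rounded corners] (0,0)--(0,.8)--(1.5,.8)--(1.5,0);
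\draw[rounded corners] (.5,0)--(.5,.4)--(2,.4)--(2,0);
\draw (1,0)--(1,1.1);
\node at (0,-.2) {$\scriptstyle i$};\node at (.5,-.2) {$\scriptstyle i'$};
\node at (1.5,-.2) {$\scriptstyle j$};\node at (2,-.2) {$\scriptstyle j'$};
\end{tikzpicture}
\ \approx\
\begin{tikzpicture}[anchorbase]
\draw[rounded corners] (0,0)--(0,.4)--(1.5,.4)--(1.5,0);
\draw[rounded corners] (.5,0)--(.5,.8)--(2,.8)--(2,0);
\draw (1,0)--(1,1.1);
\node at (0,-.2) {$\scriptstyle i$};\node at (.5,-.2) {$\scriptstyle i'$};
\node at (1.5,-.2) {$\scriptstyle j$};\node at (2,-.2) {$\scriptstyle j'$};
\end{tikzpicture}\ ,
\qquad\qquad
\begin{tikzpicture}[anchorbase]
\draw[rounded corners] (0,0)--(0,.4)--(2,.4)--(2,0);
\draw[rounded corners] (.5,0)--(.5,.8)--(1.5,.8)--(1.5,0);
\draw (1,0)--(1,1.1);
\node at (0,-.2) {$\scriptstyle i'$};\node at (.5,-.2) {$\scriptstyle i$};
\node at (1.5,-.2) {$\scriptstyle j$};\node at (2,-.2) {$\scriptstyle j'$};
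\end{tikzpicture}\ .
\]
If $i<i'<j$, the two arcs cross once. We exchange their heights by passing this crossing over the vertical strings between $i'$ and $j$, with one braid move for each. If $i'<i$, we move all the crossings of the higher long cap below the lower one, using the third row of the table in reverse. The result contains $\ca_k\tau_{k+1}\tau_k\approx\ca_{k+1}\tau_k^2$ for some $k$, so the stack is degenerate. Each exchange reduces the number of pairs of arcs that are out of order, so a non-degenerate stack can be moved to $d_M$.
\end{proof}

Applying the lemma to a reduced diagram shows that $d_M$ is reduced.

Now we allow dots. Let $F_c$ be the $\Gamma$-span of the $0\times n$ diagrams with at most $c$ crossings, with $F_{-1}:=0$. By \eqref{r4} and \eqref{r6}, sliding a dot along its string in a diagram with $c$ crossings changes that diagram only by a sign, modulo $F_{c-1}$. So, up to sign and modulo $F_{c-1}$, any move can be applied to a dotted diagram, after sliding the dots out of the way.

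Number the arcs of each matching $M$ from $1$ to $r$. For $\nu\in\N^r$, let $s_{M,\nu}$ be the member of $\RD(0,n)$ with matching $M$ and $\nu_h$ dots on the $h$th arc. Let $d_{M,\nu}$ be $d_M$ with $\nu_h$ dots at the right endpoint of the $h$th arc. Lemma~\ref{straighten} gives
\begin{equation}\label{compare}
s_{M,\nu}\equiv\pm d_{M,\nu}\pmod{F_{c(M)-1}}.
\end{equation}

\begin{proof}[Proof that $\RD(0,n)$ spans]
Let $d$ be a diagram with $c$ crossings. We use induction on $c$, and then on the number of closed strings. If the underlying undotted diagram is not degenerate, then Lemma~\ref{straighten} and \eqref{compare} give $c=c(M)$ and $d\equiv\pm s_{M,\nu}$ modulo $F_{c-1}$, for some $M$ and $\nu$.

Otherwise, up to sign and modulo $F_{c-1}$, we can replace $d$ by a diagram containing either an undotted $\tau^2$, $\ca\tau$ or $\tau\cu$, or a bubble $b_k$. In the first case this diagram is zero. In the second, repeated use of Lemma~\ref{bubbles}(2) carries the bubble to the right-hand edge. By Corollary~\ref{gamma}, the outcome is a $\Gamma$-linear combination of diagrams with $c$ crossings and one closed string fewer.
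\end{proof}

For linear independence, take $l\ge r$. Given a matching $M$, let $\pi_M$ be the path of length $n$ with source $S_-$ that has label $-a_h$ at the left endpoint of the $h$th arc and label $a_h$ at its right endpoint. Its target is $S_-$ too.

\begin{lemma}\label{detect}
Let $d$ be a $0\times n$ diagram with at most $c(M)$ crossings. If $\Phi_l(d)\pi_M\ne0$, then $d$ has matching $M$, and so has exactly $c(M)$ crossings. Moreover, $\Phi_l(d_M)\pi_M\ne0$.
\end{lemma}

\begin{proof}
Expand $\Phi_l(d)\pi_M$ from the bottom up, choosing at each generator one term of the formulae in Theorem~\ref{functor}. At a crossing, the chosen term changes the labels in one of three ways:
\[
(y,z)\mapsto(z,y),\qquad\quad(y,z)\mapsto(y,z),\qquad\quad(y,-y)\mapsto(z,-z).
\]
Keep the crossing in the first case, replace it by two vertical strings in the second, and replace it by $\eps$ in the third. If the choices make a non-zero contribution, then the labels are constant up to sign along each string of the resulting diagram $d'$. The labels $\pm a_h$ occur in $\pi_M$ only at the ends of the $h$th arc, so $d'$ has matching $M$. It therefore has at least $c(M)$ crossings. Hence no crossing was replaced, and $d=d'$ has matching $M$.

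Now take $d=d_M$. We have just seen that a contribution must exchange the labels at every crossing. As $d_M$ has no cups, there is no other choice to make, and each label travels up its string unchanged. At each crossing the two labels come from different arcs, so \eqref{t1} applies and gives a factor $(y-z)^{-1}$. At each cap the two labels are $\pm a_h$ for some $h$, with opposite signs, giving a factor $\beta_S(y)$. The product of these factors is non-zero.
\end{proof}

\begin{proof}[Proof that $\RD(0,n)$ is linearly independent]
Suppose that $\sum_{M,\nu}s_{M,\nu}\cdot p_{M,\nu}=0$ is a non-trivial finite relation with $p_{M,\nu}\in\Gamma$. Among the matchings that have a non-zero coefficient, fix $M$ with $c(M)$ maximal. Choose $l>r$ with $l\equiv t\pmod2$, large enough that all $p_{M,\nu}$ lie in $\kk[e_1,\dots,e_{l-r}]$.

Apply $\Phi_l$ to the relation and evaluate on $\pi_M$. By \eqref{scalar}, each $p\in\Gamma$ acts by the scalar $p(a_1,\dots,a_l)$. By Lemma~\ref{detect}, the terms with other matchings kill $\pi_M$, as does $F_{c(M)-1}$. By \eqref{compare}, it follows that $s_{M,\nu}$ sends $\pi_M$ to $\pm a_1^{\nu_1}\cdots a_r^{\nu_r}\,\Phi_l(d_M)\pi_M$. Since $\Phi_l(d_M)\pi_M\ne0$, we obtain
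\[
\sum_\nu\pm a_1^{\nu_1}\cdots a_r^{\nu_r}\,p_{M,\nu}(a_1,\dots,a_l)=0.
\]
The polynomials $e_i':=e_i(a_{r+1},\dots,a_l)$ for $1\le i\le l-r$ are algebraically independent over $\kk[a_1,\dots,a_r]$. So are the polynomials $e_i(a_1,\dots,a_l)$ for the same $i$, because
\[
e_i(a_1,\dots,a_l)\in e_i'+\kk[a_1,\dots,a_r,e_1',\dots,e_{i-1}'].
\]
Therefore $p_{M,\nu}=0$ for every $\nu$, contrary to the choice of $M$. This finishes the proof of Theorem~\ref{basis}.
\end{proof}

\begin{corollary}
The map $\gamma_t$ identifies $\Gamma$ with $\End_{\NB_t}(\one)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{basis} with $m=n=0$. The only member of $\RD(0,0)$ is the empty diagram.
\end{proof}

\end{document}
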